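\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\ov}{\mathsf{ov}}
\newcommand{\pref}{\mathsf{pref}}
\newcommand{\gaps}{\mathsf{gaps}}
\newcommand{\CC}{\mathsf{CC}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\GREEDY}{\textsf{GREEDY}}
\newcommand{\MGREEDY}{\textsf{MGREEDY}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Improved Inapproximability of Shortest Superstrings\\ using Cycles Threaded on Random Tracks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Shortest Superstring problem asks for a shortest string that contains each of a given set of strings. Its best known approximation ratio recently dropped to $2$. The best known lower bound is still the $333/332$ of Karpinski and Schmied (CATS 2013).

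We raise the lower bound to $113/112$, roughly tripling its distance from $1$, and we raise the lower bound for the compression measure from $204/203$ to $107/106$. Both bounds assume $\mathrm{NP}\ne\mathrm{ZPP}$ and use the Unique Games Conjecture, a proof of which was announced in 2026. The reduction uses no amplifiers and no consistency gadgets.

Furthermore, we give a polynomial-time algorithm with ratio $1.847$ on inputs whose optimal cycle cover has no cycle with a closing overlap longer than the cycle itself. On other inputs, its guarantee has an explicit additive term.
\end{abstract}

\section{Introduction}

The input of the Shortest Superstring problem (SSP) is a finite set $S$ of strings, and the task is to find a shortest string in which every member of $S$ occurs. The problem models the assembly of a long sequence from overlapping fragments, and it is NP-hard~\cite{GMS}. A solution can be measured by its length or by its \emph{compression}, the number of characters saved over concatenating the input.

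Blum, Jiang, Li, Tromp, and Yannakakis~\cite{Blum} gave the first constant-factor approximation for the length. Later work reduced their ratio of $3$ to $2\frac{11}{23}$~\cite{Mucha}, to $2.475$ and $2.466$~\cite{EMV22,EMV23}, and to $7/3$~\cite{CKMS}. All of these algorithms compute an optimal cycle cover and then pay for opening its cycles. A recent preprint~\cite{OAI2} reaches ratio $2$ by strengthening the cycle cover with forced substring counts. The ratio of \GREEDY, which Tarhio and Ukkonen~\cite{TU} conjectured to be $2$, is now known to lie between $2.4$ and $3$~\cite{Greedy26}.

Lower bounds have moved much less. SSP is APX-hard~\cite{Blum}, and Vassilevska~\cite{Vass} proved an explicit bound of about $1.00082$. Karpinski and Schmied~\cite{KS} obtained $333/332$ for the length and $204/203$ for the compression, and to our knowledge these bounds have not been improved. Their reduction, like the related ones for traveling salesman problems~\cite{KLS}, forces the occurrences of a variable to agree by means of an \emph{amplifier}~\cite{BK}. The amplifiers make up most of the instance, which dilutes the gap.

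In this paper, we remove the amplifiers and obtain a larger gap. The first theorem relies on the Unique Games Conjecture~\cite{Khot}, which is proved in the preprint~\cite{OAIUG}. A reader who does not wish to rely on that preprint may take the conjecture as a second assumption.

\begin{theorem}\label{thm:lower}
Unless $\mathrm{NP}=\mathrm{ZPP}$, no polynomial-time algorithm approximates SSP within a factor of $113/112\approx 1.0089$, and none approximates the maximum compression within a factor of $107/106\approx1.0094$. This holds even if all input strings have length $20$.
\end{theorem}

The reduction hides a covering problem in the task of connecting the cycles of an optimal cycle cover. The same view gives an algorithm. Let $n$ be the optimal length. For a cycle $c$ of the optimal cycle cover, let $w(c)$ be its length and $o(c)$ the overlap length of its cycle-closing edge. The \emph{excess} of the cover is $x=\sum_c\max\{0,\,o(c)-w(c)\}$.

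\begin{theorem}\label{thm:upper}
A deterministic polynomial-time algorithm computes a superstring of length at most $1.847\,n+x/\sqrt2$.
\end{theorem}

These results fall short of determining the approximability of SSP. In particular, the excess can be close to $n$~\cite{CKMS}, so Theorem~\ref{thm:upper} does not improve the worst-case ratio of $2$. It does so whenever $x\le 0.21\,n$.

\section{Definitions}

We use the standard notions from~\cite{Blum,EMV22}. We assume that no string of $S$ is a substring of another one, since such strings can be discarded.

\paragraph{Overlaps and merging.}
For strings $s$ and $t$, the \emph{overlap} $\ov(s,t)$ is the longest proper suffix of $s$ that is a proper prefix of $t$, and $\pref(s,t)$ is defined by $s=\pref(s,t)\,\ov(s,t)$. \emph{Merging} $s_1,\dots,s_k$ in this order gives $\pref(s_1,s_2)\cdots\pref(s_{k-1},s_k)\,s_k$. Some ordering of $S$ merges to a shortest superstring, whose length we call $n$.

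\paragraph{Cycle covers.}
The \emph{distance graph} is the complete directed graph on $S$, with self-loops, in which the edge $(s,t)$ has length $|\pref(s,t)|$. We fix a minimum-length set $\CC(S)$ of disjoint cycles covering $S$; it is computable in polynomial time. The length of a cycle $c$ is $w(c)$. Closing an optimal ordering into a cycle shows that $w:=\sum_c w(c)\le n$. The \emph{cycle-closing edge} of $c$ is an edge of $c$ with the shortest overlap, and $o(c)$ is the length of that overlap.

\paragraph{Representative strings.}
Removing the cycle-closing edge of $c$ and merging along the remaining path gives the \emph{representative string} $R_c$, of length $w(c)+o(c)$. If we instead start at any string $s$ of $c$ and merge once around the cycle until we are back at $s$, we get a string $L_s$ of length $w(c)+|s|$ that begins and ends with $s$. Both $R_c$ and $L_s$ contain all strings of $c$.

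\section{Our Contribution}

Our main technical result is the following reduction.

\begin{proposition}\label{prop:main}
A randomized polynomial-time algorithm maps a \textup{3SAT} formula to an integer $M$ and a set $S$ of $5M$ strings of length $20$ such that
\begin{itemize}
\item if the formula is satisfiable, then always $n\le 51.2502\,M$, and
\item if it is not, then $n\ge 51.708\,M$ with probability at least $1/2$.
\end{itemize}
\end{proposition}

We first derive Theorem~\ref{thm:lower} from it.

\subsection{Improved Lower Bound for SSP}

Since $113\cdot 51.2502<112\cdot 51.708$, a $113/112$-approximation algorithm returns a string shorter than $51.708\,M$ on every satisfiable formula. On an unsatisfiable formula, no such superstring exists with probability at least $1/2$. Hence $\mathrm{NP}\subseteq\mathrm{coRP}$, which implies $\mathrm{NP}=\mathrm{ZPP}$.

Our alphabet is large. However, any ratio achievable over the binary alphabet is achievable over every alphabet~\cite{Vass}, so the bound also holds for binary strings of unrestricted length.

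\subsection{Improved Lower Bound for Compression}

The input strings have total length $100M$. The maximum compression is therefore at least $48.7498\,M$ in the first case and at most $48.292\,M$ in the second. As $106\cdot48.7498>107\cdot48.292$, the same argument gives the bound $107/106$. Maximizing the compression is a special case of Maximum Asymmetric TSP, so the bound applies to that problem as well.

\section{The Big Picture}

\paragraph{Cycles and tracks.}
In our instances, each cycle of $\CC(S)$ consists of five strings, and consecutive strings overlap in one of five \emph{ports}. A superstring must open every cycle at one or more of its ports. Opening a cycle at an isolated port costs $10$ characters. The ports of different cycles are lined up on \emph{tracks}, and opening a port costs only one character if the previous port of its track is opened too. A short superstring thus corresponds to a few long intervals on the tracks that together meet every cycle.

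Tracks represent Boolean variables and cycles represent clauses with five positive literals. In the satisfiable case, a quarter of the tracks, taken whole, meet almost every cycle. In the other case, no assignment does much better than a random one.

\paragraph{Intuition.}
Nothing forces a superstring to take a track whole or not at all. An amplifier would make such inconsistency unprofitable. We allow it, and we limit its benefit by putting the ports of each track in random order. A fixed choice of intervals then meets all cycles only with exponentially small probability. There are not enough choices with few intervals to make up for this, so a solution needs either many intervals or many ports. A weighted first-moment calculation handles both at once.

Bounding the number of solutions of a randomly sparsified hard instance is a known way to prove inapproximability for bounded-degree problems~\cite{Trevisan,LM}. Here the randomness is in the order of the occurrences. We sharpen the calculation by showing that one cheap solution gives rise to many others, an idea used for random formulas by Kamath, Motwani, Palem, and Spirakis~\cite{KMPS}.

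\paragraph{The algorithm.}
Covering the input by short merged strings goes back to Li~\cite{Li}. We show that, up to a factor of $1+\epsilon$, polynomially many such \emph{blocks} suffice, in the spirit of restricted components for Steiner trees~\cite{BD}. An optimal cover by blocks either has all strings of a cycle in one block or meets the cycle in two blocks. We sample blocks from a linear program with this constraint. In the first case a sampled block saves both $w(c)$ and $o(c)$. In the second case it saves only $o(c)$, but the cycle is hit at twice the rate.

\paragraph{Outline.}
Section~\ref{sec:prelim} provides the hard constraint satisfaction problem. Section~\ref{sec:lower} proves Proposition~\ref{prop:main}, and Section~\ref{sec:upper} proves Theorem~\ref{thm:upper} without using the two preceding sections.

\section{Preliminaries for the Analysis}\label{sec:prelim}

\subsection{Useful Results from Previous Work}

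A \emph{unique game} is a bipartite multigraph with sides $U$ and $U'$ and a bijection $\pi_{uu'}\colon[R]\to[R]$ on each edge. A labeling $\ell\colon U\cup U'\to[R]$ satisfies an edge if $\pi_{uu'}(\ell(u'))=\ell(u)$. The \emph{value} of the game is the largest fraction of edges that one labeling satisfies.

\begin{theorem}[conjectured in \cite{Khot}, proved in \cite{OAIUG}]\label{thm:ug}
For every $\gamma\in(0,1/2)$, there are $R$ and a polynomial-time reduction from \textup{3SAT} to unique games with label set $[R]$ that maps satisfiable formulas to games of value at least $1-\gamma$ and unsatisfiable formulas to games of value at most $\gamma$.
\end{theorem}

Equip $\{0,1\}^R$ with the product measure in which each bit is $1$ with probability $1/4$. For $g\colon\{0,1\}^R\to[0,1]$, let $\Inf^{\le d}_j(g)$ be the sum of the squared Fourier coefficients of $g$ over all sets of size at most $d$ that contain $j$. This quantity is convex in $g$, and its sum over $j$ is at most $d$. We need the following case of a theorem of Mossel.

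\begin{theorem}[\cite{Mossel}; see also \cite{AM}]\label{thm:mossel}
Let $\mu$ be a pairwise independent distribution on $\{0,1\}^5$ with full support and with all marginals equal to $1/4$. For every $\eta>0$, there are $d$ and $\tau>0$ with the following property. If $g_1,\dots,g_5\colon\{0,1\}^R\to[0,1]$ satisfy $\Inf^{\le d}_j(g_i)<\tau$ for all $i$ and $j$, then
\[
\Big|\E\prod_{i}g_i(y_i)-\prod_i\E\, g_i(y_i)\Big|\le\eta ,
\]
where $y_1,\dots,y_5$ are the rows of a $5\times R$ matrix whose columns are drawn independently from $\mu$.
\end{theorem}

\subsection{A Hard Covering Problem}

Let $A=0.518$ and $B=1.014$, and define
\begin{equation}\label{eq:P}
P(f_1,\dots,f_5)=\prod_{i=1}^5\big(Af_i+B(1-f_i)\big)-\prod_{i=1}^5B(1-f_i).
\end{equation}
This polynomial is multilinear and maps $[0,1]^5$ to $[0,1]$.

\begin{lemma}\label{lem:num}
For every $\alpha\in[0,1]$, it holds that $P(\alpha,\dots,\alpha)<0.306$.
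\end{lemma}

\begin{proof}
Put $y=B(1-\alpha)$ and $c=1-A/B$, so that $P(\alpha,\dots,\alpha)=(A+cy)^5-y^5$. Define $\theta>0$ by $\theta^{5/4}+c^{5/4}=1$. H\"older's inequality gives
\[
A+cy=\frac A\theta\cdot\theta+y\cdot c\le\big((A/\theta)^5+y^5\big)^{1/5}.
\]
Hence $P(\alpha,\dots,\alpha)\le A^5/\theta^5=A^5/(1-c^{5/4})^4$. We have $c<0.48916$ and $0.48916^5<0.4091^4$, so $c^{5/4}<0.4091$. Finally, $A^5<0.0373$, $0.5909^4>0.1219$, and $0.0373/0.1219<0.306$.
\end{proof}

The next lemma is the usual hardness result for pairwise independent distributions, in the setting without negations. It follows the work of Austrin and Mossel~\cite{AM} and of Austrin and H\aa stad~\cite{AH}, and we prove it in the appendix.

\begin{lemma}\label{lem:csp}
For every $\epsilon>0$, a polynomial-time algorithm maps a \textup{3SAT} formula to a set $V$ and a list of $M$ \emph{clauses}, each an ordered $5$-tuple of distinct elements of $V$, such that the following holds.
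\begin{itemize}
\item If the formula is satisfiable, there is a set $Y\subseteq V$ such that at most $\epsilon M$ clauses have no entry in $Y$, and at most $(5/4+\epsilon)M$ of the $5M$ entries lie in $Y$.
\item If it is not, then for every $f\colon V\to[0,1]$, the average of $P(f(v_1),\dots,f(v_5))$ over the clauses $(v_1,\dots,v_5)$ is at most $0.306+\epsilon$.
\end{itemize}
\end{lemma}

\section{The Lower Bound}\label{sec:lower}

In this section, we prove Proposition~\ref{prop:main}. We apply Lemma~\ref{lem:csp} with $\epsilon=10^{-5}$. Let $D_v$ be the number of occurrences of $v\in V$, so that $\sum_vD_v=5M$. We discard elements that do not occur and repeat every clause the same constant number of times. This preserves both cases of the lemma and lets us assume that
\begin{equation}\label{eq:D}
D_v\ge 50/\epsilon\qquad\text{and}\qquad 2(D_v+1)^2\le e^{\epsilon D_v/5}\qquad\text{for all }v\in V.
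\end{equation}

\subsection{Constructing the Input}

A \emph{port} is a pair $(e,i)$ of a clause $e$ and an index $i\in\mathbb Z_5$. The \emph{track} of $v$ consists of the $D_v$ ports at which $v$ occurs, and $v(p)$ denotes the element occurring at port $p$. Independently for each $v$, we assign the ports of its track to the positions $\mathbb Z_{D_v}$ by a uniformly random bijection. This is the only random step.

The alphabet consists of the pairs $(v,j)$ with $j\in\mathbb Z_{D_v}$. The port $p$ at position $j$ of the track of $v$ gets the label
\[
\lambda(p)=(v,j)\,(v,j+1)\cdots(v,j+9).
\]
The input $S$ consists of the $5M$ distinct strings $\lambda(e,i)\,\lambda(e,i+1)$. We say that such a string \emph{starts} at port $(e,i)$ and \emph{ends} at port $(e,i+1)$. At each port, exactly one string starts and exactly one ends.

For ports $p$ and $q$ on the same track, let $d(p,q)$ be the minimum of $10$ and the number of forward steps from $p$ to $q$. In particular, $d(p,p)=0$. For ports on different tracks, let $d(p,q)=10$.

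\begin{lemma}\label{lem:overlap}
If $s\in S$ ends at $p$ and $t\in S$ starts at $q$, then $|\ov(s,t)|=10-d(p,q)$.
\end{lemma}

\begin{proof}
The two halves of $s$ come from different tracks. A suffix of $s$ of length between $11$ and $19$ thus has characters from two tracks among its first ten characters, so it is not a prefix of $t$. For $1\le k\le10$, the last $k$ characters of $\lambda(p)$ equal the first $k$ characters of $\lambda(q)$ exactly if $q$ lies $10-k$ steps after $p$ on the same track.
\end{proof}

Consequently, $\CC(S)$ has one cycle $c$ for each clause, with $w(c)=50$ and $o(c)=10$.

\subsection{Satisfiable Formulas}

\begin{lemma}\label{lem:yes}
If the formula is satisfiable, then $n\le51.2502\,M$.
\end{lemma}

\begin{proof}
Let $Y$ be as in Lemma~\ref{lem:csp}. For each clause $e$, choose one port $p_e=(e,i)$, taking it on a track of $Y$ if possible. The string
\[
\lambda(e,i)\,\lambda(e,i+1)\cdots\lambda(e,i+4)\,\lambda(e,i)
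\]
has length $60$, contains the five input strings of $e$, and begins and ends with $\lambda(p_e)$.

For each $v\in Y$, join the strings whose chosen port is on the track of $v$, in the order of their positions. If port $q$ follows port $p$, we overlap the two strings by $10-d(p,q)$ characters, which adds $50+d(p,q)$ to the length. The values $d(p,q)$ sum to at most $D_v$. With $k$ chosen ports on the track, the result has length at most $50k+D_v+10$.

Concatenate these strings and the strings of the at most $\epsilon M$ remaining clauses. By~\eqref{eq:D}, we have $10|V|\le\epsilon M$. The total length is at most
\[
50M+\sum_{v\in Y}D_v+10|V|+10\epsilon M\le(51.25+12\epsilon)M\le51.2502\,M.\qedhere
\]
\end{proof}

\subsection{From Superstrings to Covers}

A \emph{cover} is a set $X$ of ports that contains at least one port of every clause. A \emph{gap} of $X$ is a maximal cyclic interval of ports outside $X$ on a track that meets $X$. We write $\gaps(X)$ for the number of gaps. A track that is contained in $X$, or is disjoint from $X$, has no gap.

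\begin{lemma}\label{lem:cover}
There is a cover $X$, each gap of which has at least $10$ ports, such that
\[
n\ge 50M+|X|+9\cdot\gaps(X).
\]
\end{lemma}

\begin{proof}
Take an ordering of $S$ that merges to a shortest superstring, and regard it as cyclic. If a string ends at $p$ and the next string starts at $q$, put $\pi(p)=q$. This defines a permutation $\pi$ of the ports. By Lemma~\ref{lem:overlap},
\[
n\ge 100M-\sum_p\big(10-d(p,\pi(p))\big)=50M+\sum_p d(p,\pi(p)).
\]

Let $X_0$ be the set of ports that $\pi$ does not fix. If $\pi$ fixed all five ports of a clause, the five strings of that clause would form the whole cyclic ordering. This is impossible as $M>1$, so $X_0$ is a cover.

For $q\in X_0$, let $b(q)$ be the number of steps to $q$ from the preceding port of $X_0$ on its track. If $q$ is the only such port, let $b(q)=D_{v(q)}$. The port $\pi^{-1}(q)$ lies in $X_0$ and differs from $q$, so $d(\pi^{-1}(q),q)\ge\min\{10,b(q)\}$.

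We obtain $X$ from $X_0$ by adding the $b(q)-1$ ports in front of each $q\in X_0$ with $b(q)\le10$. Such a port $q$ accounts for $b(q)$ ports of $X$. Every other $q\in X_0$ accounts for one port of $X$ and for one gap, which has $b(q)-1\ge10$ ports. Therefore,
\[
\sum_{q\in X_0}\min\{10,b(q)\}=|X|+9\cdot\gaps(X).\qedhere
\]
\end{proof}

We now set $\rho=1/2000$ and consider the random variable
\[
Z=\sum_{X\text{ a cover}}2^{-|X|}\,\rho^{\,\gaps(X)}.
\]
The family of covers does not depend on the random bijections; only the numbers of gaps do. The weight $\rho$ of a gap is about a quarter of the $2^{-9}$ that Lemma~\ref{lem:cover} suggests. We can afford this because a gap can be shortened from both ends in many ways.

\begin{lemma}\label{lem:Zlower}
For every outcome of the random bijections, $Z\ge2^{-(n-50M)}$.
\end{lemma}

\begin{proof}
Let $X$ be as in Lemma~\ref{lem:cover}. For each gap, choose integers $i,j\ge0$ with $i+j\le9$, and add the first $i$ and the last $j$ ports of the gap to $X$. Every gap stays nonempty. Thus, different choices give different covers, all with $\gaps(X)$ gaps. Their total contribution to $Z$ is $2^{-|X|}(\rho\sigma)^{\gaps(X)}$, where
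\[
\sigma=\sum_{k=0}^{9}(k+1)2^{-k}=\frac{2036}{512}.
\]
Since $\rho\sigma\ge2^{-9}$, we get $Z\ge2^{-|X|-9\cdot\gaps(X)}\ge 2^{-(n-50M)}$.
\end{proof}

\subsection{Analysis}

It remains to show that $Z$ is small for unsatisfiable formulas. We begin with a single track, using the convention $0^0=1$.

\begin{lemma}\label{lem:track}
Let $T$ be a uniformly random $k$-element subset of a track with $D$ ports, and let $f=k/D$. Then
\[
\E\big[2^{-k}\rho^{\,\gaps(T)}\big]\le 2(D+1)\,(Af)^k\,\big(B(1-f)\big)^{D-k}.
\]
\end{lemma}

\begin{proof}
Consider a Markov chain with the states \emph{in} and \emph{out}. It stays in the first state with probability $1/(2A)$ and in the second with probability $1/B$. Read a $k$-element set with $j$ gaps as a cyclic sequence of $D$ states. It has $j$ changes in each direction, so the product of its $D$ transition probabilities is
\[
(2A)^{-k}B^{-(D-k)}\big((2A-1)(B-1)\big)^{j}.
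\]
The sum of these products over all subsets of the track is the trace of the $D$-th power of the transition matrix, which is at most $2$. As $(2A-1)(B-1)=0.000504\ge\rho$, the sum of $\rho^{\gaps(T)}$ over all $k$-element sets $T$ is at most $2(2A)^kB^{D-k}$.

Next, $k$ is a most likely value of the binomial distribution with parameters $D$ and $f$. This gives $\binom Dk^{-1}\le(D+1)f^k(1-f)^{D-k}$. Multiplying the two bounds and the factor $2^{-k}$ proves the lemma.
\end{proof}

The following lemma is the key step. It turns the fractions of the tracks that a cover uses into a fractional assignment, to which Lemma~\ref{lem:csp} applies.

\begin{lemma}\label{lem:Zupper}
If the formula is unsatisfiable, then $\E[Z]\le e^{\epsilon M}(0.306+\epsilon)^M$.
\end{lemma}

\begin{proof}
The \emph{profile} of a set $X$ of ports is the function $f\colon V\to[0,1]$ for which $f(v)$ is the fraction of the track of $v$ that lies in $X$. There are $\prod_v(D_v+1)$ profiles.

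Fix a cover $X$ with profile $f$. On each track, the positions of its ports form a uniformly random subset of the given size, and different tracks are independent. Lemma~\ref{lem:track} gives
\[
\E\big[2^{-|X|}\rho^{\,\gaps(X)}\big]\le\prod_v2(D_v+1)\cdot W_f(X),
\]
where
\[
W_f(X)=\prod_{p\in X}A f(v(p))\prod_{p\notin X}B\big(1-f(v(p))\big).
\]

Now fix $f$. We bound the sum of $W_f(X)$ over the covers with profile $f$ by its sum over all covers. A cover is a free choice of a nonempty set of ports in each clause, so the latter sum factors. By~\eqref{eq:P},
\[
\sum_{X\text{ a cover}}W_f(X)=\prod_{\text{clauses }(v_1,\dots,v_5)}P\big(f(v_1),\dots,f(v_5)\big)\le(0.306+\epsilon)^M,
\]
where the last step uses the inequality of arithmetic and geometric means and Lemma~\ref{lem:csp}.

Summing over all profiles, we obtain $\E[Z]\le\prod_v2(D_v+1)^2\cdot(0.306+\epsilon)^M$. By~\eqref{eq:D}, the first factor is at most $e^{\epsilon M}$.
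\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
The satisfiable case is Lemma~\ref{lem:yes}. Suppose that the formula is unsatisfiable. By Lemma~\ref{lem:Zupper} and Markov's inequality, with probability at least $1-e^{-\epsilon M}\ge1/2$ we have
\[
Z\le\big(e^{2\epsilon}(0.306+\epsilon)\big)^M<0.30602^M<2^{-1.708M}.
\]
In this event, Lemma~\ref{lem:Zlower} gives $n\ge51.708\,M$.
\end{proof}

\section{The Upper Bound}\label{sec:upper}

In this section, we prove Theorem~\ref{thm:upper} for an arbitrary input $S$.

\subsection{Useful Lemmas}

The first lemma is the familiar insertion of a cycle into a superstring~\cite{Blum,EMV22}.

\begin{lemma}\label{lem:insert}
Suppose that a string $\sigma$ contains a string $s$ of a cycle $c\in\CC(S)$. Replacing one occurrence of $s$ by $L_s$ lengthens $\sigma$ by $w(c)$. The result contains all strings of $c$ and all input strings contained in $\sigma$.
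\end{lemma}

\begin{proof}
Write $\sigma=\sigma_1s\sigma_2$. No input string properly contains $s$, so every input string occurring in $\sigma$ occurs in $\sigma_1s$ or in $s\sigma_2$. These are a prefix and a suffix of $\sigma_1L_s\sigma_2$, respectively.
\end{proof}

A \emph{$K$-block} is a string whose positions are covered by at most $K$ occurrences of input strings. It may contain many further input strings. A $K$-block is determined by the covering strings and their offsets, so for fixed $K$, all $K$-blocks can be listed in polynomial time.

\begin{lemma}\label{lem:blocks}
For every $\epsilon>0$, there is a $K$ such that every input has a set of $K$-blocks of total length at most $(1+\epsilon)n$ that together contain all input strings.
\end{lemma}

\begin{proof}
Fix one occurrence $[a_i,b_i)$ of each input string $s_i$ in a shortest superstring, numbered from left to right. Both $a_i$ and $b_i$ increase with $i$, and these intervals cover the superstring. We cut the sequence $s_1,s_2,\dots$ into consecutive groups, and each group yields the substring that its intervals cover. A cut between $s_i$ and $s_{i+1}$ adds $b_i-a_{i+1}\le\min\{|s_i|,|s_{i+1}|\}$ to the total length. Let $Q$ be a large integer.

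First, choose $\theta\in[0,1)$ uniformly, and cut between consecutive strings whose values of $\lfloor\theta+\log_Q|s|\rfloor$ differ. If their lengths are $\ell\le\ell'$, the expected cost of this cut is at most $\ell\log_Q(\ell'/\ell)\le(\ell'-\ell)/\ln Q$. For $s_i$ and $s_{i+1}$, we have $\ell'-\ell\le(a_{i+1}-a_i)+(b_{i+1}-b_i)$. Hence, for some $\theta$, these cuts cost at most $2n/\ln Q$ in total.

In each resulting group, all lengths lie in $[\ell,Q\ell]$ for some $\ell$. Second, scan such a group and cut whenever the current substring has reached length $Q^2\ell$. Each of these cuts costs at most $Q\ell$, which is at most a $1/Q$ fraction of the substring that it ends. The final total length $N$ thus satisfies $N\le(1+2/\ln Q)\,n+N/Q$, and $N\le(1+\epsilon)n$ for large $Q$.

Each final substring is shorter than $(Q^2+Q)\ell$ and is covered by intervals of length at least $\ell$. In a minimal subcover, no position lies in three intervals. The substring is therefore a $K$-block for $K=2(Q^2+Q)$.
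\end{proof}

\subsection{Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take $K$ from Lemma~\ref{lem:blocks} for $\epsilon=10^{-3}$, and introduce a variable $z_b\ge0$ for each $K$-block $b$. For a cycle $c\in\CC(S)$, let $f_c$ be the sum of $z_b$ over the blocks that contain all strings of $c$. Let $y_c\ge f_c$ be the sum over the blocks that contain at least one string of $c$. We solve the linear program
\[
\text{minimize }\sum_b|b|\,z_b\qquad\text{subject to}\qquad f_c+y_c\ge2\quad\text{for all }c\in\CC(S).
\]
The blocks of Lemma~\ref{lem:blocks} form a feasible solution, because either one of them contains all strings of $c$, or at least two of them contain a string of $c$. So the optimum is at most $1.001\,n$.

Let $t=0.3466>(\ln2)/2$. Select each block $b$ independently with probability $\min\{1,tz_b\}$, and concatenate the selected blocks. Then treat each cycle $c$ as follows.
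\begin{itemize}
\item If a selected block contains all strings of $c$, do nothing.
\item Otherwise, if a selected block contains some string of $c$, apply Lemma~\ref{lem:insert} at cost $w(c)$.
\item Otherwise, append $R_c$ at cost $w(c)+o(c)$.
\end{itemize}
The result is a superstring of $S$. The first case fails with probability at most $e^{-tf_c}\le2^{-f_c/2}$, and the third case occurs with probability at most $2^{-y_c/2}$. The expected cost of $c$ is thus at most
\[
w(c)\,2^{-f_c/2}+o(c)\,2^{-y_c/2}.
\]

If $f_c\ge1$, this is at most $(w(c)+o(c))/\sqrt2$. If $f_c<1$, we use $y_c\ge2-f_c$, and the resulting bound is convex in $f_c\in[0,1]$. In both cases, the expected cost of $c$ is at most
\[
\max\Big\{w(c)+\frac{o(c)}2,\ \frac{w(c)+o(c)}{\sqrt2}\Big\}\le\frac32\,w(c)+\frac{\max\{0,\,o(c)-w(c)\}}{\sqrt2}.
\]
Summing over all cycles and using $w\le n$, the expected length is at most
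\[
0.3466\cdot1.001\,n+\frac32\,w+\frac{x}{\sqrt2}\le1.847\,n+\frac{x}{\sqrt2}.
\]
The exact expectation is a sum of polynomially many explicit products of the selection probabilities and their complements. The method of conditional expectations therefore makes the algorithm deterministic.
\end{proof}

\section{Final Remarks}

The instances of Section~\ref{sec:lower} have excess $0$. For such inputs, the best achievable ratio now lies between $113/112$ and $1.847$, under the assumptions of Theorem~\ref{thm:lower}. The degree of the polynomial in Theorem~\ref{thm:upper} is very large, so the algorithm is of theoretical interest only.

We see two places where new ideas are needed. In the reduction, pairwise independence forces a satisfying assignment to use $5/4$ ports per clause instead of one, and a hard instance closer to an exact cover might give a larger gap. We also do not know how to choose the orders of the tracks deterministically. In the algorithm, the excess is paid because each cycle missed by the sample is opened on its own. The construction of~\cite{OAI2} attaches such cycles to other cycles more cheaply, but replacing a cycle by a sampled block may remove the point of attachment. We do not know how to combine the two methods at the ratio $1.847$.

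\appendix

\section{Proof of Lemma~\ref{lem:csp}}

The proof is the standard long-code reduction, as in~\cite{AM,AH}. Fix a rational $0<\eta\le\min\{\epsilon,1\}/40$.

Let $\mu_0$ be the distribution on $\{0,1\}^5$ that gives probability $3/16$ to each of the five unit vectors and $1/16$ to the all-ones vector. Each bit is $1$ with probability $1/4$, and any two bits are both $1$ with probability $1/16$. Let $\mu$ draw from $\mu_0$ with probability $1-\eta$, and otherwise draw five independent bits that are $1$ with probability $1/4$. Then $\mu$ satisfies the assumptions of Theorem~\ref{thm:mossel}, and the all-zeros vector has probability at most $\eta$. Take $d\ge1$ and $\tau\le1$ from that theorem, and apply Theorem~\ref{thm:ug} with $\gamma=\eta\tau^2/(8d)$.

Let $V=U'\times\{0,1\}^R\times[C]$, where $C=\lceil10/\eta\rceil$. We draw a random clause as follows. Choose $u\in U$ with probability proportional to its degree, and choose five independent random edges $uu'_1,\dots,uu'_5$ at $u$. Draw $y_1,\dots,y_5$ as in Theorem~\ref{thm:mossel}, and draw independent uniform $k_1,\dots,k_5\in[C]$. The $i$-th entry of the clause is
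\[
v_i=(u'_i,\ y_i\circ\pi_{uu'_i},\ k_i),\qquad\text{where }(y\circ\pi)_j=y_{\pi(j)}.
\]
Two entries coincide with probability at most $10/C\le\eta$. We discard such tuples and round the remaining probabilities. This gives, in polynomial time, a list of clauses whose uniform distribution is within total variation distance $2\eta$ of the one just described.

\paragraph{Satisfiable formulas.}
Let $\ell$ satisfy a $1-\gamma$ fraction of the edges, and let $Y=\{(u',y,k):y_{\ell(u')}=1\}$. Each entry of a random clause lies in $Y$ with probability exactly $1/4$. With probability at least $1-5\gamma$, all five edges are satisfied. In that case, the membership pattern of the entries in $Y$ is column $\ell(u)$ of the matrix with rows $y_i$, which has distribution $\mu$.

In the list, the fraction of clauses missing $Y$ is thus at most $5\gamma+3\eta\le\epsilon$. The average number of entries in $Y$ is at most $5/4+10\eta\le5/4+\epsilon$.

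\paragraph{Unsatisfiable formulas.}
Given $f\colon V\to[0,1]$, define
\[
f_{u'}(y)=\E_k\,f(u',y,k)\qquad\text{and}\qquad g_u(y)=\E_{uu'}\,f_{u'}(y\circ\pi_{uu'}),
\]
where the second expectation is over a random edge at $u$. Since $P$ is multilinear and the five choices of $(u'_i,k_i)$ are independent given $u$,
\[
\E\,P\big(f(v_1),\dots,f(v_5)\big)=\E_u\,\E\,P\big(g_u(y_1),\dots,g_u(y_5)\big).
\]

Call $u$ \emph{influential} if $\Inf^{\le d}_j(g_u)\ge\tau$ for some $j$, and label it with such a $j$. By convexity, for at least a $\tau/2$ fraction of the edges $uu'$ at $u$, the coordinate $\pi_{uu'}^{-1}(j)$ has degree-$d$ influence at least $\tau/2$ on $f_{u'}$. Each $f_{u'}$ has at most $2d/\tau$ such coordinates. Label $u'$ with a random one of them, and label all remaining vertices arbitrarily. If a random $u$ is influential with probability $\beta$, this labeling satisfies an expected fraction of at least $\beta\tau^2/(4d)$ of the edges. The game has value at most $\gamma$, so $\beta\le\eta$.

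Now let $u$ be not influential. Expanding~\eqref{eq:P} writes $P(g_u(y_1),\dots,g_u(y_5))$ as a sum of $31$ products with coefficients in $[0,1]$. In each product, the $i$-th factor is $g_u(y_i)$ or $1-g_u(y_i)$, and these two functions have the same influences. With $\alpha=\E\,g_u$, Theorem~\ref{thm:mossel} and Lemma~\ref{lem:num} give
\[
\E\,P\big(g_u(y_1),\dots,g_u(y_5)\big)\le P(\alpha,\dots,\alpha)+31\eta\le0.306+31\eta .
\]
Influential vertices contribute at most $\eta$, and passing to the list adds at most $2\eta$. The average over the list is therefore at most $0.306+34\eta\le0.306+\epsilon$. \qed

\end{document}
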